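\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{OPTIMAL BOUNDS ON ANOMALOUS QUANTUM FLUCTUATIONS\\ OF INTERACTING MACROSCOPIC SYSTEMS IN ENVIRONMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of $V$ spins has pure states in which an additive operator $A$ has a variance of order $V^2$. We determine how much of this fluctuation can remain quantum when local noise and local interactions act simultaneously. If $A$ couples to a memoryless environment, its quantum Fisher information is ${\cal O}(V\ln^2V)$ at every positive time and in every steady state. This holds for all initial states and all time-independent local interactions, without perturbation theory. The order $V\ln^2V$ is attained, so the linear bound known for non-interacting spins does not extend to interacting ones. With time-dependent interactions the optimal order is $V^{4/3}$. Up to further logarithms, the time-independent bound also covers operators that do not couple to the environment directly. For Hamiltonian environments with memory, we obtain a short-time lower bound on the linear entropy to all orders in the coupling.
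\end{abstract}

\maketitle

\section{Introduction}

Let a quantum system occupy $V$ sites, each with a finite-dimensional Hilbert space, and let
\begin{equation}
A=\sum_x a(x)
\end{equation}
be an additive operator, where $a(x)$ is Hermitian, local and bounded. Shimizu, Miyadera and Ukena \cite{SMU} called a pure state an anomalously fluctuating state (AFS) if $\Delta^2\equiv\langle\delta A^2\rangle/V^2$ is of order one for some $A$. For a local coupling $\lambda\sum_xa(x)\otimes b(x)$ to an environment, they obtained (with $\hbar=1$)
\begin{equation}
S^{(1)}_{\rm lin}(t)\ge\lambda^2g_{00}\,\Delta^2\,t .
\label{smu}
\end{equation}
Here $S^{(1)}_{\rm lin}$ is the term of order $\lambda^2$ in $S_{\rm lin}=1-\Tr\rho(t)^2$, and $2g_{00}$ is the time integral of the autocorrelation of $\sum_xb(x)$.

Equation (\ref{smu}) is perturbative, and it assumes a state invariant in space and time. It also needs an environment that couples to the very operator that fluctuates. Finally, loss of purity does not tell whether a macroscopic superposition is left. Under spatially uncorrelated noise, an AFS and a product state can lose purity at rates of the same order. Shimizu and Miyadera therefore left open whether AFSs are always fragile in real systems \cite{SM}.

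Later work measured macroscopic superposition by the quantum Fisher information (QFI) \cite{FD}. The closest general result is that of L\'opez-Incera, Sekatski and D\"ur \cite{LSD}. Using methods from metrology \cite{FI,Escher}, they showed that generic noise acting independently on each qubit reduces the QFI of every state to ${\cal O}(V)$. In that work, as in Refs.~\cite{Faist,Musso}, the many-body noise models are products of one-site channels. Interactions that act during the noise change the problem, because they can hide a superposition from the environment and bring it back later.

Other known results concern different situations. Metrological bounds that allow control Hamiltonians \cite{DCS,ZZPJ} limit the information on a parameter accumulated during the evolution, rather than the fluctuation of the resulting state. Light-cone bounds \cite{Chu} start from weakly correlated states. Clustering theorems for steady states \cite{RR} assume rapid mixing. For monitored circuits there is numerical evidence that a large QFI needs a protecting symmetry \cite{LTP}.

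In this work we treat arbitrary initial states of interacting systems. Section \ref{sec:ex} gives examples whose QFI is of order $V\ln^2V$ at a fixed time. Section \ref{sec:gen} proves our main result, that this order is never exceeded when $A$ couples to a memoryless environment. Section \ref{sec:eff} removes the requirement of direct coupling. Section \ref{sec:env} returns to Hamiltonian environments and gives an all-order counterpart of Eq.~(\ref{smu}).

\section{Anomalous fluctuations of open systems}
\label{sec:def}

\subsection{Quantum part of the fluctuation}

The variance of a mixed state includes classical uncertainty. We remove it by defining $Q(\rho,A)$ as the infimum, over all ensembles of pure states that represent $\rho$, of the average variance of $A$. It is known that $4Q$ is the QFI \cite{TP}. An AFS has $Q$ of order $V^2$, whereas a mixture of product states has $Q={\cal O}(V)$.

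We use two elementary estimates. Suppose that $\rho=\E|\psi\rangle\langle\psi|$ for a random unnormalized vector $\psi$. A variance is the smallest mean square deviation, so for any real random variable $c$,
\begin{equation}
Q(\rho,A)\le\E\|(A-c)\psi\|^2 .
\label{upper}
\end{equation}
Thus $Q$ is small whenever $A$ can be inferred from the environment. This is the idea behind the purification bounds of Refs.~\cite{FI,Escher}. Conversely, the uncertainty relation applied to each member of an ensemble gives, for Hermitian $W$ with $\|W\|\le1$,
\begin{equation}
Q(\rho,A)\ge\tfrac14\,|\Tr\rho[A,W]|^2 .
\label{lower}
\end{equation}

\subsection{Locality}

Until Sec.~\ref{sec:env}, observables evolve by $P_t=e^{t\cL}$, where
\begin{equation}
\cL O=i[H,O]+\sum_j\Big(L_j^\dagger OL_j-\tfrac12\{L_j^\dagger L_j,O\}\Big),
\qquad H=\sum_\alpha h_\alpha .
\end{equation}
The map $P_t$ is unital, completely positive and contracts the operator norm. Let $h_\alpha$ and $L_j$ act on the sets of sites $\Lambda_\alpha$ and $\Lambda_j$. We assume that, for every site $x$,
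\begin{equation}
\sum_{\alpha:\,\Lambda_\alpha\ni x}e^{|\Lambda_\alpha|}\|h_\alpha\|
+\sum_{j:\,\Lambda_j\ni x}e^{|\Lambda_j|}\|L_j\|^2\le J .
\label{loc}
\end{equation}
This includes all few-body interactions of bounded strength per site, in any geometry.

We need a standard commutator estimate \cite{Ruelle}, which we derive in the form used below. For a sum $\Phi=\sum_i\Phi_i$ whose terms are assigned nonempty supports $\Lambda_i$, put
\[
\|\Phi\|_\mu=\max_x\sum_{i:\,\Lambda_i\ni x}e^{\mu|\Lambda_i|}\|\Phi_i\| .
\]
A term of $\cL$ has norm at most $2\|h_\alpha\|$ or $2\|L_j\|^2$. It annihilates $\Phi_i$ unless the two supports meet, and we assign their union to the result. A site of the union belongs to one of the two supports, say $\Lambda$. The sum over the other support then costs a factor $|\Lambda|\le e^{\delta|\Lambda|}/(e\delta)$. Hence
\[
\|\cL\Phi\|_{\mu-\delta}\le\frac{4J}{e\delta}\|\Phi\|_\mu\qquad(0<\delta\le\mu\le1).
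\]
Apply this $d$ times with $\delta=1/d$, and use $(d/e)^d\le d!$. We obtain
\begin{equation}
\|\cL^d\Phi\|_0\le d!\,(4J)^d\|\Phi\|_1,\qquad
\|P_s\Phi\|_0\le2\|\Phi\|_1\quad\Big(0\le s\le\frac1{8J}\Big).
\label{analytic}
\end{equation}
The definitions also give
\begin{equation}
\|\Phi\|\le V\|\Phi\|_0,\qquad
\sum_i\|[\Phi_i,L_j]\|\le2|\Lambda_j|\,\|L_j\|\,\|\Phi\|_0,\qquad
\sum_j4|\Lambda_j|^2\|L_j\|^2\le2JV .
\label{sums}
\end{equation}

\subsection{An extremal polynomial}

One polynomial governs both the upper and the lower bound. With the Legendre polynomials ${\sf P}_l$ and an integer $m\ge1$, let
\[
p(u)=\frac1m\sum_{l=0}^{m-1}(2l+1)\,{\sf P}_l(1-2u).
\]
By orthogonality, for every polynomial $q$ of degree less than $m$,
\begin{equation}
\int_0^1pq\,du=\frac{q(0)}m,\qquad\int_0^1p^2du=1,\qquad\max_{[0,1]}|p|=p(0)=m .
\label{leg}
\end{equation}
Since $|{\sf P}_l(y)|\le(2|y|)^l$ for $|y|\ge1$, we also have $|p(u)|\le m(2+4|u|)^m$ for all real $u$.

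\section{Interacting many spins}
\label{sec:ex}

We begin with examples. Each site carries a visible qubit, with Pauli operators $X_x,Y_x,Z_x$, and a hidden qubit, with Pauli operators $\sigma^{x},\sigma^y,\sigma^z$. We take
\[
L_x=\sqrt\gamma\,Z_x,\qquad A=\sum_xZ_x .
\]
For $H=0$, every initial state obeys $Q(\rho(t),A)\le V/(e^{4\gamma t}-1)$ \cite{Escher}. Interactions can exceed this by an unbounded factor.

\medskip\noindent{\bf Theorem 1.} {\it Fix $\gamma,t>0$ with $\gamma t\le1$. For all large $V$ there are a pure initial state and a time-independent $H$, obeying Eq.~(\ref{loc}) with $J=10/t$, such that
\begin{equation}
Q(\rho(t),A)\ge\frac{e^{-4\gamma t}}{100}\,\frac{m^2V}{\gamma t}.
\label{exbound}
\end{equation}
(a) One can take $m=\lfloor(\ln V)/10\rfloor$.

\noindent(b) With a two-body $H$, one can take $m=\lfloor\ln V/(10\ln\ln V)\rfloor$.

\noindent(c) If $H$ may depend on time, one can achieve $Q(\rho(t),A)\ge cV^{4/3}$, with $c>0$ independent of $V$.}

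\medskip\noindent{\it Proof. Step 1: reduction to one block.}
Let the system consist of $N$ identical uncoupled blocks, and possibly some idle sites. Write $X_b,Y_b,Z_b$ for the sums of the visible Pauli operators over a block. Let $W$ be a Hermitian unitary on one block, and put
\[
W_s=P_sW,\qquad D=P_t(i[Z_b,W]),\qquad
\eta^2=\gamma\int_0^t\sum_{x\in b}\|[Z_x,W_s]\|^2ds .
\]
Differentiating $P_{t-s}(W_s^2)$ gives
\[
1-W_t^2=\gamma\int_0^tP_{t-s}\Big(\sum_{x\in b}[Z_x,W_s]^\dagger[Z_x,W_s]\Big)ds\le\eta^2 .
\]
If $\eta<1$, then $W_t$ is invertible, and
\[
P_t\big(i[A,W^{\otimes N}]\big)=W_t^{\otimes N}\sum_b(W_t^{-1}D)_b .
\]
Every operator has an expectation value whose modulus is at least half its norm, and $\|W_t^{-1}D\|\ge\|D\|$. Testing with a product state shows that the sum over $b$ has norm at least $N\|D\|/2$. The left-hand side is Hermitian, so its norm is attained in a pure state. With that initial state, Eq.~(\ref{lower}) gives
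\begin{equation}
Q(\rho(t),A)\ge\tfrac1{16}(1-\eta^2)^NN^2\|D\|^2 .
\label{block}
\end{equation}

\noindent{\it Step 2: the Hamiltonians.}
For (a) and (b), a block has $m^2$ sites, and $N=\lfloor V/m^2\rfloor$. Its hidden qubits realize fermion modes $c_1,\dots,c_m$, with a parity operator $\Theta$. The block Hamiltonian is
\[
H_0+\epsilon\,Y_bK,\qquad[H_0,c_k]=-k\Omega c_k,\qquad
K=\sum_ku_k(c_k+c_k^\dagger),\qquad\sum_ku_k^2=1 .
\]

In case (a), choose disjoint groups of $1,2,\dots,m$ hidden qubits. Put
\[
H_0=\frac\Omega2\sum\sigma^z,\qquad
c_k=\prod_{l<k}\sigma^z_{l,1}\prod_{i=1}^k\sigma^-_{k,i},\qquad
u_k=m^{-1/2},\qquad\Omega=\frac\pi{2t},
\]
where $(k,i)$ labels qubit $i$ of group $k$. We work in the invariant subspace in which every group is fully aligned. There the $c_k$ obey the canonical anticommutation relations, and $\Theta=\prod_k\sigma^z_{k,1}$.

In case (b), let $H_0$ be an XX chain of $m$ hidden qubits, and let $K=\sigma^x_1$. We choose the one-particle Hamiltonian $\Omega[S^x+(m+1)/2]$, where $S^x$ is the tridiagonal matrix of spin $(m-1)/2$ and $\Omega=1/(mt)$. This is the chain of Ref.~\cite{Christandl} in a uniform field. Its eigenmodes have the frequencies $k\Omega$ and the end amplitudes $u_k^2=2^{1-m}\binom{m-1}{k-1}$.

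\smallskip\noindent{\it Step 3: a signal concentrated at one end of the interval.}
For $\nu>0$, let
\[
f(s)=\nu\cos(\Omega s)\,p\Big(\frac{\sin\Omega s}{\sin\Omega t}\Big),\qquad g=f'+2\gamma f .
\]
By Eq.~(\ref{leg}), $f(0)=\nu m$, $|f|\le\nu m$ on $[0,t]$, and $\int_0^tf^2ds\le\nu^2t$. Both $f$ and $g$ are trigonometric polynomials of degree at most $m$ without a constant term. We can therefore write
\[
g(s)=2\,{\rm Re}\sum_{k=1}^mu_kv_ke^{-ik\Omega s},
\]
and we fix $\nu$ by $\sum_k|v_k|^2=1$. Comparing mean squares over a period gives
\[
\sqrt2\,\min_k|u_k|\le(m\Omega+2\gamma)\,\nu\,m\,(2+4/\sin\Omega t)^m .
\]
Thus $1/\nu={\cal O}(e^{2m})$ in case (a), and $1/\nu={\cal O}((30m)^m)$ in case (b). In both cases $1/\nu={\cal O}(V^{1/5})$. We choose
\[
\epsilon=\frac1{4\nu\sqrt{\gamma tV}}={\cal O}(V^{-3/10}).
\]
The coupling $\epsilon Y_bK$ has at most $m^3$ terms, each on at most $2m$ sites. It contributes at most $\epsilon m^3e^{2m}=o(1)$ to Eq.~(\ref{loc}). The remaining terms contribute at most $e\gamma+(e+e^2/2)/t<10/t$.

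\smallskip\noindent{\it Step 4: the operator $W$.}
Define
\[
U(s)=i\Theta\sum_k\big(v_ke^{-ik\Omega s}c_k+{\rm h.c.}\big).
\]
This is a Hermitian unitary that anticommutes with $\Theta$. It satisfies $U'=i[H_0,U]$ and $i[K,U(s)]=g(s)\Theta$. Hence $\widetilde W_s=U(s)+\epsilon f(s)\Theta Y_b$ obeys
\[
\partial_s\widetilde W_s-\cL\widetilde W_s
=\epsilon(f'+2\gamma f-g)\Theta Y_b-i\epsilon^2f\,[Y_bK,\Theta Y_b].
\]
The first term vanishes. On $[0,t]$ the second has norm at most $2\epsilon^2\nu m^5=o(V^{-1/2})$. We take the Hermitian unitary
\[
W=U(0)\cos(\epsilon\nu mY_b)+\Theta\sin(\epsilon\nu mY_b)=\widetilde W_0+{\cal O}(m^6/V).
\]
Since $P_s$ is a contraction, $W_s=\widetilde W_s+o(V^{-1/2})$ uniformly on $[0,t]$. It follows that $\|[Z_x,W_s]\|\le2\epsilon|f(s)|+o(V^{-1/2})$, and so
\[
N\eta^2\le4\gamma tV\epsilon^2\nu^2+o(1)=\tfrac14+o(1).
\]
Next, $i[Z_b,Y_b]=2X_b$ and $P_t(\Theta X_b)=e^{-2\gamma t}\Theta X_b+{\cal O}(\epsilon m^4)$. Therefore
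\[
\|D\|=2\epsilon\nu m^3e^{-2\gamma t}(1+o(1)).
\]
Equation (\ref{block}) now gives Eq.~(\ref{exbound}), with $3/256-o(1)$ in place of $1/100$.

\smallskip\noindent{\it Step 5: sudden switching.}
For (c), each site is a block. The Hamiltonian $h=\gamma Y\sigma^x$ acts only during $[t-\tau,t]$. Step 1 is unchanged if $W_s$ denotes the Heisenberg evolution of $W$ from time $t$ back to $t-s$. Take $W=e^{-ih\tau}\sigma^ze^{ih\tau}$.

For $s\le\tau$ we have $W_s=\sigma^z+{\cal O}(\tau)$. Without noise, $W_\tau$ would equal $\sigma^z$. The noise acts only on the part of order $\tau$, so $W_s=\sigma^z+{\cal O}(\tau^2)$ for all $s\ge\tau$. Hence $\eta^2={\cal O}(\tau^3)$.

The dissipative part of the one-site generator has norm $2\gamma$, so the inverse propagator has norm at most $e^{2\gamma t}$. This gives
\[
\|D\|\ge e^{-2\gamma t}\|[Z,W]\|=2e^{-2\gamma t}\sin2\gamma\tau .
\]
Choose $\tau$ to be a small multiple of $V^{-1/3}$, so that $V\eta^2\le1/2$. Equation (\ref{block}) then proves (c). \hfill$\square$

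\section{General systems}
\label{sec:gen}

We now allow any $\cL$ that obeys Eq.~(\ref{loc}). Let $a(x)$ act on site $x$, with $\max_x\|a(x)\|=1$. We assume that, for each $x$, one of the jump operators acts on site $x$ and satisfies
\begin{equation}
L_x+L_x^\dagger=2\sqrt\gamma\,a(x).
\label{direct}
\end{equation}
Examples are dephasing in the eigenbasis of $a(x)$, and the loss of hard-core bosons with $A$ a quadrature of the order parameter. The other jump operators are arbitrary. Equations (\ref{loc}) and (\ref{direct}) imply $\gamma\le J/e$.

\medskip\noindent{\bf Theorem 2.} {\it For every initial state, every integer $m\ge1$ and every $0<\tau\le\min\{t,1/(8J)\}$,
\begin{equation}
Q(\rho(t),A)\le m^2\left[\frac{(1+19J\tau)^2}{4\gamma\tau}\,V+30\,(4J\tau)^{2m}\,V^2\right].
\label{main}
\end{equation}
In particular, for $V\ge2$ and all $t>0$,
\begin{equation}
Q(\rho(t),A)\le\frac{5\,V\lceil\log_4V\rceil^2}{\gamma}\,\max\Big\{\frac1t,\,8J\Big\}.
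\label{log}
\end{equation}
If $\cL$ is piecewise continuous in time and obeys Eqs.~(\ref{loc}) and (\ref{direct}) at each instant, then Eq.~(\ref{main}) holds with $m=1$.}

\medskip\noindent{\it Proof.}
The state at time $t-\tau$ is a mixture of pure states. It therefore suffices to treat a pure state evolving over $[0,\tau]$. We use the linear stochastic Schr\"odinger equation \cite{BG},
\[
d\psi=\Big(-iH-\tfrac12\sum_jL_j^\dagger L_j\Big)\psi\,ds+\sum_jL_j\psi\,dy_j ,
\]
where the $y_j$ are independent real Wiener processes. It gives $\rho(s)=\E|\psi_s\rangle\langle\psi_s|$.

Let $B_s$ be an adapted operator-valued process with $dB=\dot B\,ds+\sum_j\beta_j\,dy_j$. Put $\cM_jO=L_j^\dagger O+OL_j$. The coefficient of $dy_j$ in $d(B\psi)$ is $L_jB\psi+(\beta_j+[B,L_j])\psi$. It\^o's formula then yields
\begin{equation}
\frac d{ds}\E\|B\psi\|^2
=2\,{\rm Re}\,\E\Big\langle B\psi,\Big(\dot B+\cL B+\sum_j\cM_j\beta_j\Big)\psi\Big\rangle
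+\sum_j\E\big\|(\beta_j+[B,L_j])\psi\big\|^2 .
\label{ito}
\end{equation}
All processes used below have finite moments of every order, so the stochastic integrals have zero mean.

We choose $B$ so that the first term vanishes. Let $w(s)=(m/\tau)\,p(1-s/\tau)$. By Eq.~(\ref{leg}),
\begin{equation}
\int_0^\tau wq\,ds=q(\tau)\quad(\deg q<m),\qquad
\int_0^\tau w^2ds=\frac{m^2}\tau,\qquad\int_0^\tau|w|\,ds\le m .
\label{kernel}
\end{equation}
Define
\[
A_s=P_{\tau-s}A-\int_s^\tau w(s')P_{s'-s}A\,ds',\qquad
B_s=A_s-\frac1{2\sqrt\gamma}\sum_x\int_0^sw\,dy_x .
\]
Then $\dot B+\cL B=wA$, while Eq.~(\ref{direct}) gives $\sum_j\cM_j\beta_j=-wA$. Moreover, $B_\tau$ is $A$ minus a real random number. Equations (\ref{upper}) and (\ref{ito}), with the triangle inequality, give
\begin{equation}
Q\le\|A_0\|^2+\left[\frac m2\sqrt{\frac V{\gamma\tau}}
+\Big(\int_0^\tau\sum_j\|[A_s,L_j]\|^2ds\Big)^{1/2}\right]^2 .
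\label{split}
\end{equation}

Since $\|A\|_1\le e$, Eqs.~(\ref{analytic}) and (\ref{kernel}) give $\|A_s\|_0\le2e(1+m)\le4em$. By Eq.~(\ref{sums}), the integral in Eq.~(\ref{split}) is at most $2JV\tau(4em)^2$. With $\gamma\le J/e$ and $8\sqrt{2e}<19$, we obtain the first term of Eq.~(\ref{main}).

To bound $A_0$, expand $P_sA$ in $s$ through degree $m-1$. By Eq.~(\ref{kernel}), this polynomial cancels in $A_0$. Because $P_s$ is a contraction, the remainder has norm at most
\[
\tau^m\|\cL^mA\|/m!\le eV(4J\tau)^m .
\]
Thus $\|A_0\|\le2emV(4J\tau)^m$, which gives the second term.

For Eq.~(\ref{log}), take $m=\lceil\log_4V\rceil$ and the largest allowed $\tau$. Then $(4J\tau)^{2m}\le1/V$, and the numerical factor is at most $(27/8)^2/4+30/(8e)<5$.

If $\cL$ depends on time, replace the semigroup by the two-time propagators. The derivation of Eq.~(\ref{analytic}) applies to products of different generators, and hence to the Dyson series. For $m=1$, the only other input is that $A$ changes by at most $4eJV\tau$ in norm. This remains true. \hfill$\square$

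\medskip
Theorem 1(a) shows that Eq.~(\ref{log}) is optimal, at $Jt=10$ and $\gamma t\le1$, up to a numerical factor. For time-dependent $\cL$, the choice $\tau\propto V^{-1/3}$ gives $Q={\cal O}(V^{4/3})$, which is optimal by Theorem 1(c).

At early times the logarithm is absent. If $t\le V^{-\theta}$ with $\theta>0$, a fixed $m\ge1/(2\theta)$ gives $Q={\cal O}(V/\gamma t)$. In particular, $Q=o(V^2)$ as soon as $\gamma t\gg1/V$, and it never returns to order $V^2$.

\section{Effective couplings}
\label{sec:eff}

Reference \cite{SMU} argued that renormalization would usually generate a coupling to whichever operator fluctuates anomalously. We now show that such a term need not be present in $\cL$. It is enough that the dynamics generates the operator from the couplings that are present.

Fix integers $n\ge1$, $k\ge0$ and $r\ge1$. For each $x$, let $R_x$ be a set of at most $r$ sites, and let each site lie in at most $r$ of these sets. A {\it word at $x$} is an operator obtained from the identity by applying, in any order,
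\begin{itemize}
\item at most $n$ multiplications $O\mapsto OL_j$ or $O\mapsto L_j^\dagger O$, with $\Lambda_j\subseteq R_x$;
\item at most $k$ operations $O\mapsto\cL O$.
\end{itemize}

\noindent{\bf Theorem 3.} {\it Let $\cL$ be time independent and obey Eq.~(\ref{loc}). Let each $a(x)$ be a Hermitian linear combination of at most $r$ words at $x$, with coefficients of modulus at most $r$. There are constants $\kappa=\kappa(n,k)$ and $C=C(n,k,r,J)$ such that
\begin{equation}
Q(\rho(t),A)\le Cm^\kappa\left[V\tau^{-n-2k}+V^2\tau^{-2k}(4J\tau)^{2m}\right]
\label{words}
\end{equation}
for every initial state, every integer $m>k$ and every $0<\tau\le\min\{t,1/(8J)\}$. Hence $Q={\cal O}(V\ln^\kappa V)$, uniformly for $t\ge t_0>0$.}

\medskip
The proof estimates $A$ by a polynomial in the record $y$. Such estimators are known as Volterra filters \cite{Tsang}, and their means are given by the correlation formulas of Ref.~\cite{Tilloy}. What we need is control of their error, uniformly in the volume and the state.

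\medskip\noindent{\it Proof.} The constants $C$ and $\kappa$ may change from line to line.

\smallskip\noindent{\it Step 1: reduction.}
Replace each $L_j$ by the pair $L_j/\sqrt2$, $iL_j/\sqrt2$. This changes neither $\cL$ nor $J$. Both multiplications are now linear combinations of the maps $\cM_j$, which preserve Hermiticity, as does $\cL$. For the fixed ensemble $\psi_\tau$, the square root of the average variance is a seminorm in $A$. After taking Hermitian parts and grouping words by their pattern, it thus suffices to treat
\[
\sum_xc_x\,\cL^{k_1}\cM_{j_1(x)}\cdots\cL^{k_n}\cM_{j_n(x)}1,\qquad\sum_lk_l=k,
\]
with real bounded $c_x$. Shorter words are treated in the same way and give smaller bounds, up to a constant. We abbreviate $\cM_{j_l(x)}$ to $\cM_l$, and define
\[
G(s_1,\dots,s_n)=\sum_xc_x\,P_{s_1}\cM_1P_{s_2-s_1}\cM_2\cdots P_{s_n-s_{n-1}}\cM_n1 .
\]
The derivative $\partial_l+\dots+\partial_n$ inserts $\cL$ in front of $\cM_l$. We may therefore assume that $A=\partial^\alpha G(0)$ for a multi-index with $|\alpha|=k$. A common shift of all arguments by $s$ multiplies $G$ by $P_s$. Hence
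\begin{equation}
\partial^\alpha G(s,\dots,s)=P_sA .
\label{diag}
\end{equation}

Assign the support $R_x$ to the initial identity in the term labelled $x$. The maps $\cM_l$ then leave supports unchanged, and have norm at most $2\sqrt J$. The derivation of Eq.~(\ref{analytic}) shows that a sum over $x$ of such words with $d$ factors $\cL$ has $\|\cdot\|_0\le C\,d!\,(4J)^d$. For $0\le s_1\le\dots\le s_n\le\tau$, the multinomial theorem bounds the part $G_d$ of $G$ of total degree $d$ by
\begin{equation}
\|G_d\|_0\le C(4J\tau)^d .
\label{Gd}
\end{equation}
The same estimate holds for shorter chains of $P$'s and $\cM$'s. Summing the exponential series also gives $\|P_sA\|_0\le C$ for $s\le\tau$.

\smallskip\noindent{\it Step 2: kernels.}
Put $\delta_l=\tau(2m^2)^{-l}$ and $I_l=[\tau-\delta_{l-1},\tau-\delta_l]$ for $l=1,\dots,n$. These intervals are consecutive, and $2m^2\delta_l\le2|I_l|$.

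Let $q$ be a polynomial of degree less than $m$. Markov's inequality states that $\max_I|q'|\le(2m^2/|I|)\max_I|q|$. The Legendre expansion gives $\max_I|q|\le m|I|^{-1/2}\|q\|_{L^2(I)}$. Taylor expansion about the right end of $I_l$ then yields
\[
|q^{(\alpha_l)}(\tau)|\le e^2\Big(\frac{2m^2}{|I_l|}\Big)^{\alpha_l}\frac m{\sqrt{|I_l|}}\,\|q\|_{L^2(I_l)} .
\]
So there is a real function $w_l$, supported on $I_l$, such that for all these $q$
\[
\int w_lq\,ds=q^{(\alpha_l)}(\tau),\qquad
\|w_l\|_{L^2}\le K_l\equiv Cm^\kappa\tau^{-\alpha_l-1/2}.
\]
We take $C$ so large that $K_l\ge1$. Put $K=\prod_lK_l\le Cm^\kappa\tau^{-k-n/2}$.

\smallskip\noindent{\it Step 3: the process $B$.}
For each $x$, define scalar processes $\xi_l^x$ and deterministic operators $F_l^x$ by $\xi_0^x=1$, $F_n^x=c_x1$, and
\[
\xi_l^x(s)=\int_0^sw_l\,\xi^x_{l-1}\,dy_{j_l(x)},\qquad
F^x_{l-1}(s)=\int_s^\tau w_l(s')P_{s'-s}\cM_lF_l^x(s')\,ds' .
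\]
Let
\[
B_s=P_{\tau-s}A-\sum_x\sum_{l=0}^n\xi_l^xF_l^x,\qquad\mbox{so that}\qquad
\beta_j=-\sum_{(x,l):\,j_l(x)=j}w_l\,\xi^x_{l-1}F_l^x .
\]
Since $(\partial_s+\cL)F^x_{l-1}=-w_l\cM_lF^x_l$, the first term of Eq.~(\ref{ito}) vanishes. At the two ends,
\[
B_\tau=A-\sum_xc_x\xi_n^x(\tau),\qquad
B_0=P_\tau A-\int G(s_1,\dots,s_n)\prod_lw_l(s_l)\,ds_l .
\]

\noindent{\it Step 4: the initial term.}
Replace $G$ in $B_0$ by its Taylor polynomial of total degree less than $m$. By Eq.~(\ref{Gd}), the error is at most $CV\tau^{n/2}K(4J\tau)^m$. By Step 2 and Eq.~(\ref{diag}), the integral of that polynomial equals $\sum_{d<m-k}\tau^d\cL^dA/d!$. This differs from $P_\tau A$ by at most
\[
\frac{\tau^{m-k}\|\cL^{m-k}A\|}{(m-k)!}\le CVm^k\tau^{-k}(4J\tau)^m .
\]
Thus $\|B_0\|^2$ is bounded by the second term of Eq.~(\ref{words}).

\smallskip\noindent{\it Step 5: the noise term.}
Let $e_l(s)=\E\|\xi_l^x\psi\|^2$. Equation (\ref{ito}), applied to $\xi_l^x$, gives
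\[
e_l'\le4\sqrt J\,|w_l|\sqrt{e_le_{l-1}}+w_l^2e_{l-1}\le4Je_l+2w_l^2e_{l-1}.
\]
We have $e_0=1$, and $e_l(0)=0$ for $l\ge1$. Gronwall's inequality gives $e_l\le C\prod_{i\le l}K_i^2$.

Step 1 bounds both $\|F_l^x\|$ and $\|\sum_xF_l^x\|_0$ by $C\prod_{i>l}K_i$. The $\xi$'s are scalars, so Minkowski's inequality and Eq.~(\ref{sums}) give
\[
\big(\E\|[B,L_j]\psi\|^2\big)^{1/2}\le CK|\Lambda_j|\,\|L_j\|,\qquad
\big(\E\|\beta_j\psi\|^2\big)^{1/2}\le CK\sum_{(x,l):\,j_l(x)=j}\frac{|w_l(s)|}{K_l}.
\]
There are at most $nV$ pairs $(x,l)$, and at most $nr$ of them belong to one $j$. The time integral of the last term of Eq.~(\ref{ito}) is therefore at most $CVK^2$. With Eq.~(\ref{upper}), this proves Eq.~(\ref{words}). The last assertion follows on taking $m=k+\lceil\log_4V\rceil$. \hfill$\square$

\medskip
In many models the theorem covers {\it every} additive operator whose terms have bounded norms, support sizes and overlaps. We give two cases.

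First, let each qubit decay at a fixed rate, however small, so that $\sqrt\gamma\,\sigma_x^-$ is among the jump operators. The words include $\sigma^-_x$, $\sigma^+_x$, $\sigma^+_x\sigma^-_x$ and their products over different sites. Together with the identity, these span all local operators, whatever $H$ is.

Second, let the only noise be $\sqrt\gamma\,\sigma^z_x$. Let $H$ consist of interactions diagonal in $\sigma^z$ and a transverse field $h\sum_x\sigma_x^x$ with $h\ne0$. Then
\[
\cL(O\sigma_x^z)-(\cL O)\sigma^z_x=2h\,O\sigma^y_x .
\]
We can thus multiply by $\sigma_x^y$ as well as by $\sigma_x^z$, and these generate all local operators.

Some condition on $A$ is necessary. Suppose that a Hermitian unitary $W$ commutes with $H$ and all $L_j$, and anticommutes with $A$. Then $P_t(AW)=(P_tA)W$. By Eq.~(\ref{lower}), some initial state has $Q\ge\|P_tA\|^2$. If $\|A\|$ is of order $V$, this stays of order $V^2$ for a time of order $1/J$.

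\section{General environments}
\label{sec:env}

We finally drop the master equation and use the setting of Ref.~\cite{SMU},
\[
H_{\rm tot}=H+H_{\rm E}+\lambda\sum_xa(x)\otimes b(x).
\]
Here $a(x)$ acts on site $x$, $\|a(x)\|\le1$, and $H$ obeys Eq.~(\ref{loc}). The initial state is $|\phi\rangle\langle\phi|\otimes\rho_{\rm E}$, with no invariance assumption on $\phi$. We include a purification of $\rho_{\rm E}$ in the environment, and call the total vector $\Psi$.

No bound uniform in time can hold in this generality. If $H=H_{\rm E}=0$ and $a,b$ are Pauli operators, the initial state recurs at $\lambda t=\pi$. We can, however, control the initial decay to all orders in $\lambda$.

Put $\bar A=A/V$, and let $\Delta^2>0$ be its variance in $\phi$. An argument $t$ denotes the full Heisenberg evolution. Since $A$ commutes with the coupling, $\|\bar A(t)-\bar A\|\le Jt$.

\medskip\noindent{\bf Theorem 4.} {\it Let $\Pi$ and $\Pi_0$ be self-adjoint operators of the environment such that
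\begin{equation}
\langle\Pi_0\rangle=0,\qquad\|\Pi_0\Psi\|=\sigma,\qquad
\|(\Pi(t)-\Pi_0-\bar A)\Psi\|\le\delta,
\label{pointer}
\end{equation}
where $\delta\ge Jt$. Then}
\begin{equation}
Q(\rho(t),A)\le(\sigma+2\delta)^2V^2,\qquad
\sqrt{S_{\rm lin}(t)}\ge\frac\Delta{2+\sqrt2\,\sigma}-\frac{4\delta}\Delta .
\label{ham}
\end{equation}

\noindent{\it Proof.}
Resolve the environment at time $t$ in a generalized eigenbasis of $\Pi$, and use the eigenvalue as $c$ in Eq.~(\ref{upper}). This gives $Q/V^2\le\|(\bar A(t)-\Pi(t))\Psi\|^2$, and hence the first bound.

For the second, take two copies of the total system, in the state $\Psi_2=\Psi\otimes\Psi$. Let $D$, $E$ and $E_0$ be the differences between the two copies of $\bar A$, $\Pi$ and $\Pi_0$. Let ${\sf S}$ exchange the two principal systems, so that $\langle{\sf S}(t)\rangle=\Tr\rho(t)^2$. The Hermitian operator $T=D(t)E(t)$ anticommutes with ${\sf S}(t)$. The vectors $T\Psi_2$ and ${\sf S}(t)\Psi_2$ are therefore orthogonal for the real part of the inner product. Bessel's inequality gives
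\[
\frac{\langle T\rangle^2}{\|T\Psi_2\|^2}\le1-\big(\Tr\rho(t)^2\big)^2\le2S_{\rm lin}(t).
\]
Put $d=\|D\Psi_2\|=\sqrt2\Delta$ and $z=\|E_0\Psi_2\|=\sqrt2\sigma$. We have $\|D(t)\|\le2$, $\|D(t)-D\|\le2\delta$ and $\|(E(t)-E_0-D)\Psi_2\|\le2\delta$. In $\Psi_2$, the operators $D$ and $E_0$ are independent and have zero mean. Hence
\[
\langle T\rangle\ge d^2-2\delta d-2\delta(z+d+2\delta)\ge(d+2\delta)(d-6\delta)-2\delta z,
\qquad\|T\Psi_2\|\le(z+2)(d+2\delta).
\]
It follows that $\sqrt{2S_{\rm lin}}\ge d/(z+2)-3\delta-2\delta/d$. Since $\Delta\le1$, this implies the claim. \hfill$\square$

\medskip
We now verify Eq.~(\ref{pointer}) for two classes of environments.

\smallskip\noindent{\it Free boson fields.}
Let $b(x)$ be linear in the fields, and let $\rho_{\rm E}$ be Gaussian with zero mean. The spectrum and the temperature are arbitrary, provided that $b(x)$ has finite variance. Write $b(x,s)$ for the free evolution, and $b_0(s)=\sum_xb(x,s)$. We assume that the environment is homogeneous, so that ${\rm Re}\langle b(x,s)b_0(s')\rangle$ does not depend on $x$. Define
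\[
v=\lambda^2\Big\langle\Big(\int_0^tb_0(s)\,ds\Big)^2\Big\rangle,\qquad
w(s)=\frac{\lambda^2}v\int_0^t{\rm Re}\langle b_0(s)b_0(s')\rangle\,ds',\qquad
\zeta=\int_0^t|w|\,ds,
\]
and assume $v>0$. Then $\int_0^tw\,ds=1$. Also $\zeta=1$ if the symmetrized correlation is nonnegative on $[0,t]^2$.

In the Fock representation of the purified state, $b(x,s)=\varphi(h_{x,s})$, where
\[
\langle\varphi(h)\varphi(h')\rangle=\langle h,h'\rangle,\qquad
[\varphi(h),\varphi(h')]=2i\,{\rm Im}\langle h,h'\rangle .
\]
Let $h=\lambda\sum_x\int_0^th_{x,s}\,ds$ and $\Pi_0=-\varphi(ih)/(2v)$. Then $\sigma^2=1/(4v)$ and $i\lambda[b(x,s),\Pi_0]=w(s)/V$. Let $\Pi$ be the operator whose free evolution over time $t$ is $\Pi_0$. Its equation of motion integrates exactly to
\[
\Pi(t)=\Pi_0+\int_0^tw(s)\bar A(s)\,ds .
\]
Thus Eq.~(\ref{pointer}) holds with $\delta=\zeta Jt$, and
\begin{equation}
\sqrt{S_{\rm lin}(t)}\ge\frac{\sqrt{2v}}{1+2\sqrt{2v}}\,\Delta-\frac{4\zeta Jt}\Delta .
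\label{allorder}
\end{equation}

This is the all-order counterpart of Eq.~(\ref{smu}). For a stationary environment and $t$ beyond its correlation time, $v\simeq2\lambda^2g_{00}t$. For $v\ll1$, the square of the first term is then $4\lambda^2g_{00}\Delta^2t$ to leading order. For $v\gg1$, it saturates at $\Delta^2/4$. Equation (\ref{allorder}) is useful when decoherence is faster than the internal motion, as happens for large $V$ at fixed $\lambda$. In the opposite limit, $\lambda\to0$ at fixed $V$ and $t$, its error term dominates and it does not replace Eq.~(\ref{smu}).

\smallskip\noindent{\it Interacting spin environments.}
Let the environment be a second spin system on the same sites. Let $H_{\rm E}$ obey a bound of the form (\ref{loc}), let $\rho_{\rm E}$ be stationary, and let $b(x)$ be a bounded on-site operator. Suppose that there are bounded Hermitian on-site operators $\pi(x)$ such that $\chi(x)=i[b(x),\pi(x)]$ has a common mean $\chi\ne0$. Suppose also that the connected two-point functions of $\pi$ and of $\chi(x)$ are absolutely summable, uniformly in $V$.

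Take
\[
\Pi=\frac1{\lambda\chi tV}\sum_x\big(\pi(x)-\langle\pi(x)\rangle\big),
\]
and let $\Pi_0$ be its free evolution over time $t$. By stationarity and summability, $\sigma={\cal O}(1/(t\sqrt V))$. Expand both evolutions to first order in $t$, and bound the remainders by Eq.~(\ref{analytic}). This gives, in operator norm,
\[
\Pi(t)-\Pi_0=\frac1{\chi V}\sum_xa(x)\otimes\chi(x)+{\cal O}(t).
\]
On $\Psi$, replacing $\chi(x)$ by its mean costs ${\cal O}(V^{-1/2})$, again by summability. Hence $\delta={\cal O}(t+V^{-1/2})$. At any fixed $\lambda\neq0$, every state with $\Delta$ of order one therefore satisfies
\[
Q(\rho(t),A)=o(V^2),\qquad S_{\rm lin}(t)\ge\Delta^2/4-o(1)\qquad(V^{-1/2}\ll t\ll1).
\]

\section{Implications}

Reference \cite{SMU} considered two sources of AFSs: (i) symmetric ground states of ordered finite systems, and (ii) quantum computers.

For (i), let $A$ be an order parameter that satisfies Eq.~(\ref{direct}). Let the initial state have $\langle A\rangle=0$ and $\langle A^2\rangle=\Delta^2V^2$. Equation (\ref{loc}) gives $\|\cL(A^2)\|\le2JV^2$, so $\langle A^2\rangle$ changes by $o(V^2)$ while $Jt\ll1$. Once $\gamma t\gg1/V$, Theorem 2 represents $\rho(t)$ by pure states whose average variance is $o(V^2)$. In this time window, the ensemble average of $\langle A\rangle^2$ is thus $(\Delta^2+o(1))V^2$. The symmetric state has become a mixture of states with a sharp order parameter, which is macroscopic with non-vanishing probability. This gives a rigorous form of the environment-induced symmetry breaking proposed in Ref.~\cite{SMU}.

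For (ii), Theorem 2 limits what local control can achieve. Static interactions and engineered dissipation of bounded strength cannot keep the effective size $Q/V$ \cite{FD} of a dephased observable above order $(J/\gamma)\ln^2V$. Driving can raise it to order $V^{1/3}$ at a chosen time, and no further. This does not conflict with error correction, because the logical operators of a code need not be additive.

The bounds of Theorems 2 and 3 are uniform in time. They therefore hold in every steady state, with no assumption of uniqueness, a spectral gap or detailed balance. For decaying qubits, in particular, any steady-state fluctuation of an additive operator that exceeds $V$ by a power of $V$ is classical to leading order.

Two questions remain. The Hamiltonians of Theorem 1(a) and (b) depend on $V$, and contain weak couplings of slowly growing range. We have not determined whether a logarithm is needed for one fixed finite-range interaction. We have also made no attempt to optimize the exponents in Theorem 3.

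\end{document}
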